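\documentclass[11pt,oneside,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\calc}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\Bm}{B_{\mathrm{min}}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Res}{Res}
\newcommand{\spece}{\spec_{\mathrm{ess}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[]{Sharp self-adjointness conditions for two-dimensional relativistic shell interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

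\begin{document}

\begin{abstract}
We study the $H^{1/2}$ realization of the two-dimensional Dirac operator with electrostatic and Lorentz scalar interactions on a closed Lipschitz curve. We show that it is never self-adjoint at the critical coupling, however rough the curve is. For curvilinear polygons with $C^{1,\beta}$ edges we find the exact set of coupling constants for which it is self-adjoint. For $C^1$ edges the same description holds for generic couplings, but it can fail at particular ones. For $C^{1,1}$ edges and a dominant electrostatic coupling we compute the deficiency indices and describe all self-adjoint realizations, the critical case included.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The self-adjointness of Dirac operators with $\delta$-interactions on smooth closed curves is well understood \cite{BHOP,BHSS,CLMT}. For curves with corners and for Lipschitz curves, sufficient conditions were found in \cite{PV,BHSS}, and they were extended by Benhellal, Pankrashkin and Zreik \cite{BPZ}. In this paper we decide whether the conditions of \cite{BPZ} are necessary, and we find the self-adjoint realizations for polygons when the conditions fail.

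We begin with the notation. Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, let $\sigma\cdot x:=x_1\sigma_1+x_2\sigma_2$, and put
\[
D_0:=-i\sigma\cdot\nabla,\qquad D:=D_0+m\sigma_3,\qquad m\in\rr.
\]
The free operator $A$ is $D$ with domain $H^1(\rr^2,\cc^2)$. We omit $\cc^2$ from the notation for function spaces and identify $\rr^2$ with $\cc$.

Let $\Omega_+$ be a bounded simply connected Lipschitz domain with boundary $\Sigma$ and outer unit normal $\nu$, and let $\Omega_-:=\rr^2\setminus\overline{\Omega_+}$. We write $H^{1/2}(\sigma)$ for the space of $f=(f_+,f_-)$ with $f_\pm\in H^{1/2}(\Omega_\pm)$ and $Df_\pm\in L^2(\Omega_\pm)$. Such $f_\pm$ have traces in $L^2(\Sigma)$, see \cite[Lem.~4.1]{BHSS}. For $\eps,\mu\in\rr$ the expression $D+(\eps+\mu\sigma_3)\delta_\Sigma$ corresponds to the transmission condition
\begin{equation}\label{TC}
(\eps+\mu\sigma_3)\frac{f_++f_-}{2}+i(\sigma\cdot\nu)(f_+-f_-)=0\quad\text{on }\Sigma.
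\end{equation}
Let $B\equiv B_{\eps,\mu}$ act by $f\mapsto(Df_+,Df_-)$ on the functions $f\in H^{1/2}(\sigma)$ satisfying \eqref{TC}, and let $\Bm$ be its restriction to $H^1(\rr^2\setminus\Sigma)$. Both operators are symmetric in $L^2(\rr^2)$. We set
\[
d:=\eps^2-\mu^2.
\]

We call $\Sigma$ \emph{regulated} if its unit tangent vector $t:=i\nu$ has one-sided limits at every point. Examples are $C^1$ curves, curvilinear polygons with $C^1$ edges, and convex curves. A jump of $t$ is a \emph{corner}. If its interior angle is $\vartheta$, then its \emph{opening} is $\min\{\vartheta,2\pi-\vartheta\}$. It is a \emph{H\"older corner} if, for some $\beta>0$, the vector $t$ approaches its two limits at the rate $O(r^\beta)$, where $r$ is the distance to the corner. The smallest opening is denoted by $\omega$, with $\omega:=\pi$ if there are no corners. Define
\[
\kappa(\omega):=\max_{x\ge0}\frac{\sinh((\pi-\omega)x)}{\cosh(\pi x)},\qquad
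\ell(\omega):=\frac{\sqrt{1+\kappa(\omega)^2}+\kappa(\omega)}{2},
\]
\[
J(\omega):=\big[\ell(\omega)^{-2},16\,\ell(\omega)^2\big].
\]
The function $\ell$ is continuous and strictly decreasing, and $\ell^2$ is the constant $m(\omega)$ of \cite{BPZ}. For example, $J(\pi)=\{4\}$ and $J(\pi/2)=[2,8]$.

It is proved in \cite{BPZ} that $B$ is self-adjoint in three cases:
\begin{itemize}
\item $\Sigma$ is Lipschitz and $d\le0$;
\item $\Sigma$ is $C^1$ and $d\ne4$;
\item $\Sigma$ is a curvilinear polygon with $C^1$ edges and $d\notin J(\omega)$.
\end{itemize}
The proofs rest on the Fredholmness of a boundary integral operator, and they give no converse. The critical value $d=4$ is known to be exceptional for smooth curves, see \cite{BHOP,BHSS} and the recent paper \cite{BCF}. Deficiency indices in the presence of corners were computed for purely scalar interactions by Pizzichillo and Van Den Bosch \cite{PV} and by Frymark and Lotoreichik \cite{FL}. The electrostatic case is left open in \cite{FL}, because the angular operator is then not self-adjoint.

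Our results are as follows.
\begin{itemize}
\item[(A)] If $d=4$, then $B$ is not self-adjoint for \emph{any} Lipschitz curve (Theorem~\ref{thm-crit}). So for $C^1$ curves $B$ is self-adjoint if and only if $d\ne4$.
\item[(B)] The operator $B$ is self-adjoint for all Lipschitz curves if and only if $|\eps|\le|\mu|$ (Theorem~\ref{thm-lip}).
\item[(C)] Let $\Sigma$ be regulated. If one of its sharpest corners is a H\"older corner, as for every polygon with $C^{1,\beta}$ edges, then
\[
B\text{ is self-adjoint}\quad\Longleftrightarrow\quad d\notin J(\omega).
\]
Without the H\"older condition, $B$ is self-adjoint for $d\notin J(\omega)$ and is not self-adjoint on a dense $G_\delta$ subset of $J(\omega)$ (Theorem~\ref{thm-reg}).
\item[(D)] The equivalence in (C) is false for general $C^1$ edges. For each $\omega\in(0,\pi)$ there is such a polygon for which $B$ is self-adjoint at both endpoints of $J(\omega)$ (Theorem~\ref{thm-ex}).
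\item[(E)] Let $\Sigma$ have $C^{1,1}$ edges and $n$ corners with openings $\omega_j$, and let $d>0$. Then the deficiency indices are
\[
\begin{array}{c|cc}
 & n_\pm(\Bm) & n_\pm(B)\\ \hline
d\ne4 & 2n & 2\,\#\{j:\ d\in J(\omega_j)\}\\
d=4 & n & n
\end{array}
\]
and all self-adjoint extensions are described by explicit conditions at the corners (Theorem~\ref{thm-def}).
\end{itemize}

\begin{remark}
Two questions are not settled here. For edges that are only $C^1$, we do not know whether $B$ can be self-adjoint at an interior point of $J(\omega)$. We also do not compute the deficiency indices for edges less regular than $C^{1,1}$.
\end{remark}

\begin{remark}
Several of our tools are classical. The corner analysis follows Kondrat'ev \cite{Ko}, and the smoothing argument follows Friedrichs \cite{Fr}. The Mellin symbol on a wedge is essentially that of Bolt and Raich \cite{BR}, who also gave curves with a Cauchy transform of large norm. An alternative Mellin proof of the sufficient condition is mentioned in \cite{BPZ}. The Baire category argument is modelled on \cite{DMS}. A similar interval of oscillating corner singularities occurs for transmission problems with sign-changing coefficients \cite{BDR}. The proof of (A) was suggested by the fact that a Hankel operator whose range contains the constants has a non-trivial shift-invariant kernel.
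\end{remark}

\section{Preparations for the proofs}

In view of \cite[Cor.~4.3]{BPZ} we only consider $d>0$. The letter $c$ denotes positive constants, and scalar products are linear in the first argument. The first lemma combines the symmetry $d\mapsto16/d$ from \cite{BHOP} with a congruence used in \cite{PV} for boundary value problems.

\begin{lemma}\label{lem-red}
Each of $B$ and $\Bm$ has equal deficiency indices. These indices, and the self-adjointness of $B$, depend only on $\Sigma$ and $d$, and they do not change if $d$ is replaced by $16/d$.
\end{lemma}

\begin{proof}
The mass term is bounded, so let $m=0$. Put $L:=\operatorname{diag}(l,l^{-1})$ with $l>0$ and $l^4=(\eps-\mu)/(\eps+\mu)$. Then $L\sigma_jL=\sigma_j$ for $j=1,2$, and $L(\eps+\mu\sigma_3)L=\pm\sqrt d$. Hence $LB_{\eps,\mu}L=B_{\pm\sqrt d,0}$. This congruence preserves self-adjointness. It also preserves the deficiency indices, which are the inertia indices of the form $\Im\langle B^*f,f\rangle$.

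Next, $\sigma_3B_{\eps,0}\sigma_3=-B_{-\eps,0}$, and the unitary map $(f_+,f_-)\mapsto(f_+,-f_-)$ transforms $B_{\eps,0}$ into $B_{-4/\eps,0}$. Finally, $B_{\eps,0}$ commutes with the antiunitary map $f\mapsto\sigma_2\bar f$, so its indices are equal. The same arguments apply to $\Bm$.
\end{proof}

From now on $\mu=0$ and $\eps=\sqrt d$, and $m=0$ unless stated otherwise. Put
\[
\lambda:=\frac1\eps,\qquad \eta:=2\arctan\frac\eps2,\qquad a:=|\cot\eta|=\Big|\lambda-\frac1{4\lambda}\Big|.
\]
Then \eqref{TC} reads $f_+=e^{i\eta\,\sigma\cdot\nu}f_-$, and
\[
d=4\iff a=0,\qquad\qquad d\in J(\omega)\iff a\le\kappa(\omega).
\]

Let $\Gamma$ be a closed Lipschitz curve or a Lipschitz graph. Using the fundamental solution $\phi(x):=\frac{i}{2\pi}|x|^{-2}\sigma\cdot x$ of $D_0$, define
\[
\Phi g(x):=\int_\Gamma\phi(x-y)g(y)\,\mathrm ds(y),\qquad x\notin\Gamma.
\]
Let $\calc\equiv\calc_\Gamma$ be the corresponding principal value operator on $\Gamma$. It is bounded and self-adjoint in $L^2(\Gamma)$, and
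\begin{equation}\label{block}
\calc=\begin{pmatrix}0&C\bar t\\ tC^*&0\end{pmatrix},\qquad C^2=\tfrac14,
\end{equation}
where $C$ is the scalar Cauchy transform on $\Gamma$. For $g\in L^2(\Gamma)$, the function $\Phi g$ has a square integrable non-tangential maximal function, and its non-tangential limits are $(\calc\mp\frac i2\sigma\cdot\nu)g$; see \cite{CMM,MC}. These limits satisfy \eqref{TC} exactly when $(\lambda+\calc)g=0$.

For $z\notin\spec A$ let $\Phi_z$ and $\calc_z$ be the analogous operators on $\Sigma$ built from the decaying fundamental solution of $D-z$. We use the following facts from \cite[Secs.~2, 4, 5]{BPZ} and \cite[Sec.~4]{BHSS}.
\begin{itemize}
\item[(F1)] The operator $\Phi_z:L^2(\Sigma)\to H^{1/2}(\sigma)$ is bounded, and $\Phi_{\bar z}^*v$ is the trace of $(A-z)^{-1}v$. Hence $\Phi_z$ is compact into $L^2(\rr^2)$, and $\ran\Phi_{\bar z}^*=H^{1/2}(\Sigma)$.
\item[(F2)] The solutions $f\in H^{1/2}(\sigma)$ of $(D-z)f=v$ in $\rr^2\setminus\Sigma$ are the functions $f=(A-z)^{-1}v+\Phi_zg$ with $g\in L^2(\Sigma)$. For them $i(\sigma\cdot\nu)(f_+-f_-)=g$ and $\frac12(f_++f_-)=\Phi_{\bar z}^*v+\calc_zg$.
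\item[(F3)] The kernel of $\calc_z-\calc$ has at most a logarithmic singularity, and $\calc_z^*=\calc_{\bar z}$.
\item[(F4)] If $\lambda+\calc_\Sigma$ is Fredholm, then $B$ is self-adjoint. For curvilinear polygons with $C^1$ edges and for $C^1$ curves,
\begin{equation}\label{ess}
\spece\calc_\Sigma=\{\pm d^{-1/2}:\ d\in J(\omega)\}.
\end{equation}
\end{itemize}
By (F1) and (F2),
\begin{equation}\label{range}
\begin{gathered}
\ker(B-z)=\Phi_z\ker(\lambda+\calc_z),\\
\ran(B-z)=L^2(\rr^2)\iff H^{1/2}(\Sigma)\subset\ran(\lambda+\calc_z).
\end{gathered}
\end{equation}
In particular, $\lambda+\calc_z$ is injective for $z\notin\rr$.

We also need a way to recognize elements of $H^{1/2}(\sigma)$:
\begin{itemize}
\item[(F5)] Let $f\in L^2(\rr^2)$ satisfy $D_0f=v+g\delta_\Sigma$ in the sense of distributions, with $v\in L^2(\rr^2)$ and $g\in L^2(\Sigma)$. Then $f\in H^{1/2}(\sigma)$. If $f$ has non-tangential limits a.e., they are its traces.
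\end{itemize}
Indeed, $f=(A-i)^{-1}(v-if)+\Phi_ig$, and the trace of each summand is its limit along almost every transversal segment.

\begin{lemma}\label{lem-cont}
Let $\gamma$ be a bi-Lipschitz map from $\rr$ or a circle into $\cc$, and let $K_\gamma$ be the operator in $L^2$ with kernel $\mathrm{p.v.}\,\phi(\gamma(s)-\gamma(s'))$. There is $c$, depending only on the bi-Lipschitz constants of $\gamma$, such that
\[
\|K_{\gamma+h}-K_\gamma\|\le c\Lip h\quad\text{whenever }\Lip h\le1/c.
\]
\end{lemma}

\begin{proof}
This is a standard consequence of David's theorem \cite{Da}. By that theorem, the truncations of the kernel $(\gamma(s)-\gamma(s'))^{-1}$ to $|s-s'|>\delta$ define operators whose norms are bounded in terms of the bi-Lipschitz constants alone. Replace $\gamma$ by $\gamma+\zeta h$, with $\zeta\in\cc$ and $|\zeta|\Lip h$ small. The truncated operators are holomorphic in $\zeta$, and Cauchy's inequalities give the claim.
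\end{proof}

If $\gamma$ parametrizes $\Gamma$, then $\calc_\Gamma$ is unitarily equivalent to $|\gamma'|^{1/2}K_\gamma|\gamma'|^{1/2}$. For a Lipschitz graph with $\gamma(0)=0$, put
\[
\Gamma_j:=\gamma(\{2^j\le|s|<2^{j+1}\}),\qquad j\in\mathbb Z,
\]
and let $1_j$ be the indicator function of $\Gamma_j$. The size of the kernel gives $\|1_j\calc1_k\|\le c\,2^{-|j-k|/2}$. So $\calc g$ is defined for the functions $g$ in the next lemma.

\begin{lemma}\label{lem-sing}
Let $\Sigma$ coincide near $0$ with such a graph $\Gamma$. Assume that
\[
(\lambda+\calc_\Gamma)g=0,\qquad\|1_jg\|\le c(1+2^{j/4})\ \text{ for all }j,
\]
and that $g$ is not square integrable near $0$. Then $B$ is not self-adjoint.
\end{lemma}

\begin{proof}
Let $u:=\chi\Phi g$, where $\chi$ is smooth, has small support and equals $1$ near $0$. On the annulus $Q_\delta:=\{\delta<|x|<2\delta\}$ with $\delta$ small we have
\[
\|u\|^2_{L^2(Q_\delta)}\le c\delta.
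\]
Indeed, the arcs $\Gamma_j$ with $2^j\ll\delta$ or $2^j\gg\delta$ contribute $O(\delta^{-1/2})$ to $\Phi g$ pointwise. For the boundedly many other arcs, apply the Cauchy--Schwarz inequality to the factorization $|x-y|^{-1}=|x-y|^{-1/4}|x-y|^{-3/4}$. Thus $u\in L^2$. The function $v:=[D_0,\chi]\Phi g$ is also in $L^2$, and $D_0u=v$ off $\Sigma$.

Let $\chi_\delta$ be smooth, with $\chi_\delta=0$ for $|x|<\delta$, $\chi_\delta=1$ for $|x|>2\delta$ and $|\nabla\chi_\delta|\le c/\delta$. By (F5), $\chi_\delta u\in\dom B$. For $f\in\dom B$ the symmetry of $B$ gives
\[
\big|\langle Bf,\chi_\delta u\rangle-\langle f,\chi_\delta v\rangle\big|\le c\,\big\||x|^{-1/2}f\big\|_{L^2(Q_\delta)}.
\]
The right-hand side tends to $0$ by Hardy's inequality
\begin{equation}\label{hardy}
\big\||x|^{-1/2}f\big\|_{L^2(\rr^2)}\le c\|f\|_{H^{1/2}(\rr^2\setminus\Sigma)}.
\end{equation}
Hence $u\in\dom B^*$. But $i(\sigma\cdot\nu)(u_+-u_-)=\chi g\notin L^2(\Sigma)$, so $u\notin\dom B$.
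\end{proof}

\section{Case $\eps^2-\mu^2=4$}

On a rough curve there need not be any smooth approximate solutions of \eqref{TC}. We use the assumed self-adjointness to produce one exact solution, and then multiply it by functions built from that solution.

\begin{theorem}\label{thm-crit}
If $d=4$, then $B$ is not self-adjoint for any closed Lipschitz curve.
\end{theorem}

\begin{proof}
Assume that $B$ is self-adjoint. Since $\eta=\pi/2$, condition \eqref{TC} reads, in components,
\begin{equation}\label{TC4}
f_{+,2}=tf_{-,1},\qquad f_{+,1}=-\bar tf_{-,2}.
\end{equation}

\emph{Step 1: an exact solution.} By \eqref{range} and the closed graph theorem,
\[
G:=(\lambda+\calc_i)^{-1}:H^{1/2}(\Sigma)\to L^2(\Sigma)
\]
is bounded. The function $(\calc_i-\calc)g$ is the trace of $\Phi_ig-\Phi g$, and $D_0(\Phi_ig-\Phi g)=i\Phi_ig$ in $\rr^2$. By (F1), the interior elliptic estimate and Rellich's theorem, the map $g\mapsto\Phi_ig-\Phi g$ is compact into $H^1_{\rm loc}$. So $\calc_i-\calc:L^2(\Sigma)\to H^{1/2}(\Sigma)$ is compact.

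It follows that the range of $(\lambda+\calc)G=I-(\calc_i-\calc)G$ has finite codimension in $H^{1/2}(\Sigma)$. Hence there are a holomorphic polynomial $p\ne0$ and a function $g\in L^2(\Sigma)$ with $(\lambda+\calc)g=-(p,0)^\top$.

The function $f:=(p,0)^\top+\Phi g$ solves $D_0f=0$ off $\Sigma$ and satisfies \eqref{TC4}. Put $u:=f_{-,1}$ and $v:=f_{+,2}$. Then $u$ is holomorphic in $\Omega_-$ and $v$ is antiholomorphic in $\Omega_+$. Both have maximal functions in $L^2(\Sigma)$, and $v=tu$ a.e.\ on $\Sigma$.

We have $u\not\equiv0$, because $u-p\to0$ at infinity. The boundary values of $u$ are then non-zero on a set of positive measure, since otherwise the extension of $u$ by zero would be entire.

\emph{Step 2: a multiplier.} Near a density point of this set use bi-Lipschitz coordinates $x=\gamma(s)+ye$. Here $\gamma'=t$ and $e$ is a fixed transversal vector pointing into $\Omega_+$. Define $U$ by
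\[
\mathrm dU=u^2\,\mathrm dx\quad\text{for }y<0,\qquad \mathrm dU=v^2\,\mathrm d\bar x\quad\text{for }y>0.
\]
The maximal functions of $u^2$ and $v^2$ are integrable. By dominated convergence, both branches of $U$ extend continuously to $y=0$, where they are absolutely continuous with $s$-derivatives $u^2t$ and $v^2\bar t$. These derivatives are equal. So the constants of integration can be chosen to make $U$ continuous across $\Sigma$.

For large $k$ the functions
\[
M_k(s):=\sup_{0<y<1/k}\Big(\big|u^2(\gamma(s)-ye)-u^2(\gamma(s))\big|+\big|v^2(\gamma(s)+ye)-v^2(\gamma(s))\big|\Big)
\]
are integrable, and they tend to $0$ a.e. Choose a common Lebesgue point $s_0$ of $t$, $u^2$, $v^2$ and all $M_k$, such that $M_k(s_0)\to0$ and $v=tu\ne0$ at $x_0:=\gamma(s_0)$. Then
\[
\int_{|s-s_0|<\delta}\ \sup_{0<y<\delta}\big|u^2(\gamma(s)-ye)-u^2(x_0)\big|\,\mathrm ds=o(\delta),
\]
and the analogous bound holds for $v^2$. Integrating $\mathrm dU$ first in $y$ and then in $s$, we obtain
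\[
U(x)-U(x_0)=o(|x-x_0|)+\begin{cases}u(x_0)^2(x-x_0),&x\in\Omega_-,\\ v(x_0)^2\,\overline{(x-x_0)},&x\in\Omega_+.\end{cases}
\]

In the coordinate $w:=\overline{t(x_0)}(x-x_0)$, the curve is tangent to the real axis and $\Omega_+$ lies above it. Subtract $U(x_0)$ from $U$ and divide by $u(x_0)^2t(x_0)=v(x_0)^2\overline{t(x_0)}$. The new function satisfies
\[
U=\Re w-i|\Im w|+o(|w|).
\]
For small $\delta$ we therefore have $|U-i\delta|\ge\sqrt{|w|^2+\delta^2}-\delta/2$ in the disk $|w|\le5\delta$. The function $F:=\delta/(U-i\delta)$ is continuous in this disk, holomorphic in $\Omega_-$ and antiholomorphic in $\Omega_+$. Moreover,
\[
|F(x_0)|=1,\qquad |F|\le\tfrac13\ \text{ for }4\delta\le|w|\le5\delta.
\]

\emph{Step 3: a singular sequence.} Let $\chi\in C_c^\infty(\{|w|<5\delta\})$ equal $1$ for $|w|\le4\delta$. Put
\[
f_k:=\chi F^k(u,0)^\top\ \text{ in }\Omega_-,\qquad f_k:=\chi F^k(0,v)^\top\ \text{ in }\Omega_+.
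\]
The non-tangential limits of $f_k$ satisfy \eqref{TC4}, and its maximal function is in $L^2(\Sigma)$. Hence the jump formula for $D_0f_k$ holds, and (F5) gives $f_k\in\dom B$. Only the derivatives of $\chi$ contribute to $Bf_k$, so $\|Bf_k\|\le c\,3^{-k}$. Since $|F|>1/2$ near $x_0$, we also have $\|f_k\|\ge2^{-k}/c$.

As $B$ is closed, its graph norm dominates the norm of $H^{1/2}(\rr^2\setminus\Sigma)$. So a subsequence of $f_k/\|f_k\|$ converges in $L^2$. The limit has norm $1$, is supported in a small disk, and solves $D_0f=0$ in the connected sets $\Omega_\pm$. By analyticity it vanishes, which is a contradiction.
\end{proof}

\section{Case $|\eps|>|\mu|$ for Lipschitz curves}

\begin{theorem}\label{thm-lip}
For every $d>0$ there is a closed Lipschitz curve for which $B$ is not self-adjoint.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem-red} and Theorem~\ref{thm-crit} we may assume $d<4$, that is, $\lambda>1/2$. For $N\in\mathbb N$ and $p\in[0,1]$ let $\Gamma$ be the graph
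\[
\gamma(s)=s\quad(s\le0),\qquad\gamma(s)=s+ips\sin(2\pi N\log_2s)\quad(s>0).
\]
For $p=0$ we have $\|\calc_\Gamma\|=1/2$. For $p=1$ the arcs $\gamma([1,2])$ and $\gamma([4,8])$ have length at least $N$, and $\Re\frac1{x-y}\ge\frac2{149}$ for $y$ in the first arc and $x$ in the second. Testing on their indicator functions gives $\|\calc_\Gamma\|\ge N/c$.

Fix $N>c\lambda$. By Lemma~\ref{lem-cont} the norm is continuous in $p$, so we can choose $p$ with $\|\calc_\Gamma\|=\lambda$. Since $\sigma_3\calc\sigma_3=-\calc$, we get $-\lambda\in\spec\calc_\Gamma$.

The unitary operator $Vg(x):=\sqrt2\,g(2x)$ commutes with $C$, $t$ and $\calc$. The Floquet transform decomposes $\calc$ into self-adjoint operators $\calc(\theta)$ in $L^2(\Gamma_0)$, $\theta\in[0,2\pi]$, given by the action of $\calc$ on the functions with $Vg=e^{i\theta}g$. They are norm continuous in $\theta$, because the blocks $1_j\calc1_k$ decay exponentially. Hence $-\lambda\in\spec\calc(\theta)$ for some $\theta$.

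The curve is self-similar and smooth away from $0$, so the kernel of $C-C^*$ is $O\big((|x|+|y|)^{-1}\big)$. Therefore $C(\theta)-C(\theta)^*$ is compact, and by \eqref{block} so is $\calc(\theta)^2-\frac14$. As $\lambda>1/2$, the point $-\lambda$ is an eigenvalue of $\calc(\theta)$.

We obtain $g\ne0$ with $(\lambda+\calc_\Gamma)g=0$ and with $\|1_jg\|$ independent of $j$. Lemma~\ref{lem-sing} applies to any closed Lipschitz curve that coincides with $\Gamma$ near $0$.
\end{proof}

\section{Self-adjointness for curves with corners}

For an opening $\omega\in(0,\pi)$ put $\alpha:=\pi-\omega$ and
\[
\Delta(\zeta):=a^2\cos^2(\pi\zeta)+\sin^2(\alpha\zeta).
\]

\begin{lemma}\label{lem-zeros}
The function $\Delta$ has no zeros on the lines $\Re\zeta=\pm\frac12$. Counted with multiplicity, its zeros in the strip $|\Re\zeta|<\frac12$ are:
\begin{itemize}
\item a double zero at $0$, if $a=0$;
\item four imaginary zeros, if $0<a\le\kappa(\omega)$;
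\item two zeros with $\Re\zeta>0$ and two with $\Re\zeta<0$, if $a>\kappa(\omega)$.
\end{itemize}
\end{lemma}

\begin{proof}
The case $a=0$ is clear. For $a>0$ write $\Delta(ix)=G(x)G(-x)$ with $G(x):=\sinh(\alpha x)-a\cosh(\pi x)$. For real $y$,
\[
G(y+\tfrac i2)=\cos\tfrac\alpha2\,\sinh(\alpha y)+i\big(\sin\tfrac\alpha2\,\cosh(\alpha y)-a\sinh(\pi y)\big).
\]
The real part has the sign of $y$, and $G(\frac i2)=i\sin\frac\alpha2$. So $G$ has no zeros on this line. As $y$ runs from $+\infty$ to $-\infty$, the argument goes from $-\pi/2$ through the right half-plane to $\pi/2$, and then returns to $\pi/2$ within the left half-plane.

Consider the rectangle $|\Re x|\le R$, $|\Im x|\le\frac12$ with $R\to\infty$. The upper side contributes $\pi+o(1)$ to the variation of the argument, and by conjugation so does the lower side. Each vertical side also contributes $\pi+o(1)$, since $G\sim-\frac a2e^{\pm\pi x}$ there. Hence $G$ has exactly two zeros with $|\Im x|<\frac12$.

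By the definition of $\kappa$, the function $G$ has at least two real zeros, with multiplicity, if $a\le\kappa(\omega)$. It has none if $a>\kappa(\omega)$, and then the two zeros are complex conjugate.
\end{proof}

Let $\Gamma^\omega:=\{re^{\pm i\omega/2}:r\ge0\}$, and let $X_p$ be the space of all $g$ with $|x|^{-p}g\in L^2$.

\begin{lemma}\label{lem-wedge}
One has $\|\calc_{\Gamma^\omega}\|=\ell(\omega)$. If $0<a\le\kappa(\omega)$, then $\lambda+\calc_{\Gamma^\omega}$ is invertible in $X_p$ for all small $p>0$. In that case it also annihilates a function $g_0\ne0$ which is homogeneous of degree $-\frac12+ix$ for some $x\in\rr$.
\end{lemma}

\begin{proof}
For $0<\Re q<1$ and $|\psi|<\pi$ one has
\[
\mathrm{p.v.}\!\int_0^\infty\frac{r^{q-1}\,\mathrm dr}{1-r}=\pi\cot(\pi q),\qquad
\int_0^\infty\frac{r^{q-1}\,\mathrm dr}{1+re^{i\psi}}=\frac{\pi e^{-iq\psi}}{\sin(\pi q)}.
\]
So for $|\Re\zeta|<\frac12$ the operator with kernel $\frac i{2\pi}(x-y)^{-1}$ acts on multiples of $r^{\zeta-1/2}$ on the two rays by the matrix
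\[
K(\zeta)=\frac1{2\cos(\pi\zeta)}\begin{pmatrix}-ie^{-i\omega/2}\sin(\pi\zeta)&e^{-i\alpha\zeta}\\-e^{i\alpha\zeta}&-ie^{i\omega/2}\sin(\pi\zeta)\end{pmatrix}.
\]
The Mellin transform turns $\calc$ in $X_p$ into multiplication, on the line $\Re\zeta=p$, by the bounded matrix function
\[
\widehat\calc(\zeta)=\begin{pmatrix}0&K(\zeta)\\K(-\bar\zeta)^*&0\end{pmatrix}.
\]
For $\zeta=ix$ with $x\in\rr$, put $H:=\sinh(\alpha x)/\cosh(\pi x)$. Then $\det K=\frac14$ and $\operatorname{tr}K^*K=\frac12+H^2$. The singular values of $K$ are thus $\frac12(\sqrt{1+H^2}\pm H)$, which gives the norm. Furthermore,
\[
\det\big(\lambda+\widehat\calc(ix)\big)=\lambda^4-\big(\tfrac12+H^2\big)\lambda^2+\tfrac1{16}=\lambda^2(a^2-H^2).
\]
By analytic continuation, $\det(\lambda+\widehat\calc(\zeta))=\lambda^2\Delta(\zeta)/\cos^2(\pi\zeta)$. This tends to $\lambda^2a^2\ne0$ as $|\Im\zeta|\to\infty$. Both remaining claims now follow from Lemma~\ref{lem-zeros}.
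\end{proof}

\begin{theorem}\label{thm-reg}
Let $\Sigma$ be regulated, with smallest opening $\omega$.
\begin{itemize}
\item[(a)] If $d\notin J(\omega)$, then $B$ is self-adjoint.
\item[(b)] For all $d$ in a dense $G_\delta$ subset of $J(\omega)$, the operator $B$ is not self-adjoint.
\item[(c)] If $\Sigma$ has a H\"older corner of opening $\omega$, then $B$ is self-adjoint if and only if $d\notin J(\omega)$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Let $\gamma$ be the arclength parametrization of $\Sigma$. For $\delta>0$ there is a finite partition such that $\gamma'$ oscillates by less than $\delta$ on each of its open intervals. The piecewise linear interpolant $\gamma_\delta$ satisfies $\Lip(\gamma_\delta-\gamma)\le\delta$. For small $\delta$ it parametrizes a simple polygon, whose smallest opening tends to $\omega$ as $\delta\to0$.

By Lemma~\ref{lem-cont} the corresponding operators converge in norm to $\calc_\Sigma$. Essential spectra of self-adjoint operators are continuous under norm convergence, so \eqref{ess} holds for $\Sigma$. Now apply (F4).

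(b) If $\omega=\pi$, this is Theorem~\ref{thm-crit}. Otherwise $I:=\{d^{-1/2}:d\in J(\omega)\}$ is a non-degenerate interval. We take $m=1$ and $z=0$. The operator $\calc_0$ is self-adjoint, and $-I\subset\spec\calc_0$ by (F3) and \eqref{ess}. Let $\rho_\psi$ be its spectral measure for a vector $\psi$, and put
\[
Z_k:=\Big\{\lambda\in I:\ \int\frac{\mathrm d\rho_\psi(y)}{(\lambda+y)^2}\le k\|\psi\|^2_{H^{1/2}}\ \text{ for all }\psi\in H^{1/2}(\Sigma)\Big\}.
\]
These sets are closed by Fatou's lemma. If $Z_k$ contained an open interval $I'$, then integration over $\lambda\in I'$ would give $\rho_\psi(-I')=0$ for a dense set of $\psi$. This contradicts $-I\subset\spec\calc_0$, so each $Z_k$ is nowhere dense.

Assume that $B$ is self-adjoint for some $\lambda\in I$, and that $-\lambda$ is not one of the at most countably many eigenvalues of $\calc_0$. By (F2) and the closed graph theorem, $(B-i)^{-1}-(A-i)^{-1}$ is the product of $\Phi_i$ and a bounded operator. It is therefore compact, and $0\notin\spece B$.

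By \eqref{range}, $B$ is injective, hence surjective. So $(\lambda+\calc_0)^{-1}$ maps $H^{1/2}(\Sigma)$ into $L^2(\Sigma)$, boundedly by the closed graph theorem. Thus $\lambda\in Z_k$ for some $k$. The values of $\lambda\in I$ for which $B$ is self-adjoint therefore form a meagre set.

(c) By (a) and Theorem~\ref{thm-crit}, it remains to consider $0<a\le\kappa(\omega)$. Place the corner at $\gamma(0)=0$. We may assume that its H\"older exponent satisfies $\beta<1/4$. Let $\gamma_0(s):=s\gamma'(\pm0)$ for $\pm s\ge0$; this is a rotated copy of $\Gamma^\omega$. For small $r_0$ define $h$ by
\[
h(0)=0,\qquad h'=(\gamma'-\gamma_0')1_{\{|s|<r_0\}}.
\]
Then $\gamma_0+h$ is the arclength parametrization of a Lipschitz graph $\Gamma$ that coincides with $\Sigma$ near $0$. The operator $R:=K_{\gamma_0+h}-K_{\gamma_0}$ satisfies
\[
\|1_jR1_k\|\le c\,2^{-|j-k|/2}\min\{2^{\max(j,k)},r_0\}^\beta.
\]
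For $|j-k|\ge2$ this follows from the pointwise bound on the kernel. For $|j-k|\le1$ apply Lemma~\ref{lem-cont}, after making $h$ constant on each of the half-lines $\pm s\ge2^{\max(j,k)+1}$.

Take $g_0$ and $p\in(0,\beta)$ from Lemma~\ref{lem-wedge}. The norm of $R$ in $X_p$ is $O(r_0^\beta)$, so $\lambda+\calc_\Gamma$ is invertible in $X_p$ for small $r_0$. The norms $\|1_kg_0\|$ do not depend on $k$, so $\|1_jRg_0\|\le c\min\{2^{j\beta},1\}$. Hence $Rg_0\in X_p$. The function
\[
g:=g_0-(\lambda+\calc_\Gamma)^{-1}Rg_0\in g_0+X_p
\]
satisfies the assumptions of Lemma~\ref{lem-sing}.
\end{proof}

We now show that the H\"older condition in (c) cannot be omitted.

\begin{theorem}\label{thm-ex}
For every $\omega\in(0,\pi)$ there is a closed Lipschitz curve with the following properties. It has exactly one corner, whose opening is $\omega$. It is $C^1$ up to the corner from both sides. The operator $B$ is self-adjoint when $d$ is an endpoint of $J(\omega)$.
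\end{theorem}

\begin{proof}
By Lemma~\ref{lem-red} it suffices to take $\lambda=\ell(\omega)$. The idea is to let the opening decrease to $\omega$ very slowly.

\emph{Step 1: the curve.} Fix $\omega_0\in(\omega,\pi)$. For a Lipschitz function $\vartheta:\rr\to[\omega,\omega_0]$ put
\[
\Gamma(\vartheta):=[0,\infty)\cup\{re^{i\vartheta(\log(1/r))}:r>0\}.
\]
By Lemmas~\ref{lem-cont} and~\ref{lem-wedge} there is $c_1$ such that, for all $\omega'\in[\omega,\omega_0]$,
\begin{equation}\label{near}
\|\calc_{\Gamma(\vartheta)}\|\le\ell(\omega')+c_1\big(\|\vartheta-\omega'\|_\infty+\|\vartheta'\|_\infty\big),
\end{equation}
provided that the last summand is at most $1$.

Choose $\omega_0>\omega_1>\dots$ tending to $\omega$ so slowly that the numbers
\[
b_k:=\tfrac12\big(\lambda-\ell(\omega_k)\big)\in(0,1)
\]
satisfy $c_1(\omega_{k-1}-\omega_{k+1})\le b_k/2$ for $k\ge1$. This is possible because $\ell$ is continuous and strictly decreasing.

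Next choose points $-\infty=\tau_{-1}<\tau_0=0<\tau_1<\dots$ and a smooth non-increasing function $\vartheta$ with $\vartheta=\omega_0$ on $(-\infty,0]$ and $\vartheta(\tau_k)=\omega_k$. Choose also real Lipschitz functions $\chi_k$, $k\ge0$, supported in $[\tau_{k-1},\tau_{k+1}]$, with $\sum\chi_k^2=1$. If the gaps between the $\tau_k$ are large enough, we can arrange that:
\begin{itemize}
\item $|\vartheta'|\le1$, and $c_1|\vartheta'|\le b_k/2$ on $[\tau_{k-1},\tau_{k+1}]$ for $k\ge1$;
\item the $\ell^2$-valued function $X:=(b_k^{-1/2}\chi_k)_{k\ge0}$ has Lipschitz constant at most $L$, a small number to be fixed below.
\end{itemize}
Let $\Sigma$ consist of the part of $\Gamma(\vartheta)$ in the unit disk and a fixed arc outside the disk that closes it smoothly. Since $\vartheta\to\omega$ and $\vartheta'\to0$ at $+\infty$, this curve has the required regularity and opening. We regard $\chi_k$ and $X$ as functions on $\Sigma$ by putting $\tau=\log(1/r)$ with $r:=\min\{|x|,1\}$.

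\emph{Step 2: an estimate.} For $k\ge1$, apply \eqref{near} with $\omega'=\omega_k$ and with $\vartheta$ frozen outside $[\tau_{k-1},\tau_{k+1}]$. This gives
\[
\langle(\lambda+\calc)\chi_kg,\chi_kg\rangle\ge b_k\|\chi_kg\|^2.
\]
The support of $\chi_0$ lies on a smooth closed curve, for which $\spece\calc=\{\pm\frac12\}$. So for $k=0$ the same bound holds up to a term $\langle K_0g,g\rangle$ with $K_0$ compact.

For $\delta>0$ put $X_\delta:=((b_k+\delta)^{-1/2}\chi_k)_k$. Then $|X_\delta|^2\le Y:=|X|^2\le c(1+\tau)^2$. The IMS localization formula gives
\[
\Re\big\langle(\lambda+\delta+\calc)g,|X_\delta|^2g\big\rangle=\sum_k\frac{\langle(\lambda+\delta+\calc)\chi_kg,\chi_kg\rangle}{b_k+\delta}+\langle E_\delta g,g\rangle,
\]
where $E_\delta$ has the kernel $\frac12|X_\delta(x)-X_\delta(y)|^2\phi(x-y)$. This kernel is bounded by $L^2\log^2(r/r')/|r-r'|$, with $r'$ corresponding to $y$. The Schur test with the weight $r^{-1/2}$ gives $\|E_\delta\|\le c_2L^2$, where $c_2$ depends only on the outer arc. We fix $L$ with $c_2L^2\le\frac12$. For $z=\pm i$ it follows that
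\begin{equation}\label{apriori}
\tfrac12\|g\|\le\|Y(\lambda+\delta+\calc_z)g\|+\|Y(\calc_z-\calc)g\|+b_0^{-1}\|K_0g\|.
\end{equation}
The operator $Y(\calc_z-\calc)$ is Hilbert--Schmidt by (F3).

\emph{Step 3: surjectivity.} Let $\psi\in H^{1/2}(\Sigma)\subset L^4(\Sigma)$, so that $Y\psi\in L^2(\Sigma)$. The operator $\lambda+\delta+\calc_z$ is injective, and by \eqref{ess} it is Fredholm of index zero. Put $g_\delta:=(\lambda+\delta+\calc_z)^{-1}\psi$.

Suppose that $\|g_\delta\|\to\infty$ along a sequence $\delta\to0$. Every weak limit point of $g_\delta/\|g_\delta\|$ then lies in $\ker(\lambda+\calc_z)=\{0\}$. So for these normalized functions the right-hand side of \eqref{apriori} tends to $0$, which is impossible.

Hence $g_\delta$ stays bounded as $\delta\to0$, and a weak limit point $g$ solves $(\lambda+\calc_z)g=\psi$. By \eqref{range}, both operators $B\pm i$ are surjective.
\end{proof}

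\section{Deficiency indices for curvilinear polygons}

Let $\Sigma$ be a curvilinear polygon with $C^{1,1}$ edges and $n$ corners. We first work near one corner, with interior angle $\vartheta$ and opening $\omega$. After a translation and a rotation, the latter accompanied by a constant unitary matrix, the corner is at $0$ and its tangent sector is $\{0<\theta<\vartheta\}$.

For this straight sector we substitute
\[
u(re^{i\theta})=r^{-1/2}e^{-i\theta\sigma_3/2}F(s,\theta),\qquad s=\log r.
\]
Then
\[
D_0u=r^{-3/2}e^{-i\theta\sigma_3/2}\cD F,\qquad\cD:=P-i\sigma_1\partial_s,\qquad P:=-i\sigma_2\partial_\theta.
\]
We consider $P$ in $\mathcal H:=L^2(0,2\pi)$, on the functions that are $H^1$ on $(0,\vartheta)$ and on $(\vartheta,2\pi)$ and satisfy the transformed transmission condition
\[
w(\vartheta+)=e^{-i\eta\sigma_2}w(\vartheta-),\qquad w(0+)=-e^{-i\eta\sigma_2}w(2\pi-).
\]
It is self-adjoint, since $e^{-i\eta\sigma_2}$ is unitary and commutes with $\sigma_2$. With $L_p:=e^{ps}L^2(\rr,\mathcal H)$ we have
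\[
r^{-p}u\in L^2\iff F\in L_{p-1/2},\qquad D_0u\in L^2\iff\cD F\in L_{1/2}.
\]

Put $\cD(\zeta):=P-i\zeta\sigma_1$. The equation $\cD(\zeta)w=0$ means $w'=i\zeta\sigma_3w$. Including the jump at $\vartheta$, its propagator is
\[
T(\theta,\zeta):=\begin{cases}e^{i\zeta\theta\sigma_3},&\theta<\vartheta,\\e^{i\zeta(\theta-\vartheta)\sigma_3}e^{-i\eta\sigma_2}e^{i\zeta\vartheta\sigma_3},&\theta>\vartheta.\end{cases}
\]
The remaining boundary condition is $N(\zeta)w(0+)=0$, where $N(\zeta):=1+e^{-i\eta\sigma_2}T(2\pi,\zeta)$. Since $\det(N-1)=1$, we have
\[
\det N(\zeta)=2+2\cos^2\eta\,\cos(2\pi\zeta)-2\sin^2\eta\,\cos(2\alpha\zeta)=4\sin^2\eta\;\Delta(\zeta).
\]
By variation of constants, $\cD(\zeta)^{-1}g$ is the sum of an entire function and a term $T(\cdot,\zeta)N(\zeta)^{-1}v(\zeta)$ with $v$ entire. Both entire functions are of exponential type. For $|\Re\zeta|\le1$ and large $|\Im\zeta|$ one has $|\Delta(\zeta)|\ge1$, also when $a=0$. For such $\zeta$ we obtain
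\begin{equation}\label{resolvent}
\|\cD(\zeta)^{-1}\|_{\mathcal H\to\dom P}\le ce^{c|\zeta|}.
\end{equation}

The \emph{singular functions} of the corner are
\[
S(s,\theta)=\sum_{|\Re\zeta_0|<1/2}\Res_{\zeta=\zeta_0}e^{\zeta s}T(\theta,\zeta)N(\zeta)^{-1}v(\zeta),
\]
where $v$ is any $\cc^2$-valued function holomorphic near the zeros of $\Delta$. They take values in $\dom P$ and solve $\cD S=0$. For the $j$th corner, denote their space by $\cS_j$. Let $\cS_j^+$ be the subspace to which only zeros with $\Re\zeta_0>0$ contribute.

A residue determines the principal part of $N^{-1}v$, as one sees at $\theta=0+$. By the local Smith normal form of $N$, the space of these principal parts has dimension equal to the multiplicity of $\zeta_0$ as a zero of $\det N$. Lemma~\ref{lem-zeros} therefore gives
\begin{equation}\label{dims}
\dim\cS_j=\begin{cases}4,&d\ne4,\\2,&d=4,\end{cases}\qquad
\dim\cS_j^+=\begin{cases}2,&d\notin J(\omega_j),\\0,&d\in J(\omega_j).\end{cases}
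\end{equation}
The Hermitian form
\[
q_j(S,S'):=\langle\sigma_1S(s),S'(s)\rangle_{\mathcal H}
\]
does not depend on $s$, because $P$ is self-adjoint. We write $\cS$, $\cS^+$ and $q$ for the direct sums over all corners.

Next we straighten the edges. Let $\gamma_1,\gamma_2$ be the arclength parametrizations of the two edges issuing from $0$, extended linearly to negative arguments. The map
\[
\Psi(s_1+s_2e^{i\vartheta}):=\gamma_1(s_1)+\gamma_2(s_2)
\]
is a local $C^{1,1}$ diffeomorphism with $\Psi'(0)=I$, and near $0$ it takes the sector to $\Omega_+$. Let $e_\theta$ be the angular unit vector, and write
\[
(\Psi')^{-\top}e_\theta=\varrho\,e^{i\varphi}e_\theta,\qquad\varrho>0.
\]
The functions $\varrho-1$ and $\varphi$ are Lipschitz and vanish at $0$, because $\Psi'-I=O(r)$ is Lipschitz and $|\nabla e_\theta|\le1/r$. Define $W$ by
\[
(Wu)\circ\Psi:=(\varrho\det\Psi')^{-1/2}e^{-i\varphi\sigma_3/2}u.
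\]

We have $e^{-i\varphi\sigma_3/2}(\sigma\cdot x)e^{i\varphi\sigma_3/2}=\sigma\cdot(e^{i\varphi}x)$, and on the two rays the vector $e^{i\varphi}e_\theta$ is normal to $\Sigma$. So $Wu$ satisfies \eqref{TC} if and only if $u$ satisfies it for the sector. The same identity and the scalar factor show that $W^*D_0W$ has the same coefficient of $\partial_\theta$ as $D_0$. The coefficients of $\partial_r$ differ by a Lipschitz matrix vanishing at $0$, and the zero order term is bounded. In the variables $(s,\theta)$, for $s<s_0$, the expression $W^*D_0W$ therefore becomes
\begin{equation}\label{curved}
\cD+b\,\partial_s+b_0,\qquad|b|+|\partial_sb|+|b_0|\le ce^s.
\end{equation}

Write $\cW F:=Wu$ for the composed substitution. Fix a smooth function $\chi(s)$ equal to $1$ for $s<s_0-2$ and to $0$ for $s>s_0-1$. Here $s_0$ is so negative that the neighbourhoods of different corners are disjoint. For $S\in\cS_j$ put $f_S:=\cW(\chi S)$, and extend this by linearity to $S\in\cS$.

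\begin{lemma}\label{lem-dom}
One has
\[
\dom\Bm^*=\dom\overline{\Bm}\dotplus\{f_S:S\in\cS\},\qquad
\dom\overline B=\dom\overline{\Bm}\dotplus\{f_S:S\in\cS^+\},
\]
and the map $S\mapsto f_S$ is injective.
\end{lemma}

\begin{proof}
\emph{Step 1: $f_S\in\dom\Bm^*$.} For some $\beta>0$ we have $|f_S|+r|\nabla f_S|\le cr^{\beta-1}$. By \eqref{curved}, $D_0f_S\in L^2$ off $\Sigma$. With the cut-offs $\chi_\delta$ from the proof of Lemma~\ref{lem-sing}, $\chi_\delta f_S\in\dom\Bm$. When this function is paired with $f\in\dom\Bm$, the commutator term is at most $c\,\delta^{\beta-2}\int_{Q_\delta}|f|$. This tends to $0$, because $f\in L^k$ for all finite $k\ge2$.

Thus
\[
\mathcal E:=\dom\overline{\Bm}+\{f_S:S\in\cS\}
\]
is contained in $\dom\Bm^*$. It is closed in the graph norm, and hence weakly closed.

\emph{Step 2: the singular part.} Let $f\in\dom\Bm^*$. Multiplication by compactly supported Lipschitz functions is bounded in $\dom\Bm^*$. Near a corner write $\chi f=\cW F$, so that $F\in L_{-1/2}$. Test the definition of the adjoint on $\cW(\psi(s)w(\theta))$ with $\psi\in C_c^\infty(-\infty,s_0)$ and $w\in\dom P$. This gives, weakly with respect to these test functions,
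\begin{equation}\label{weak}
\cD F=V-b\,\partial_sF=V_0+\partial_sV_1,\qquad V,V_0,V_1\in L_{1/2}.
\end{equation}
The functions $F,V,V_0,V_1$ vanish for $s>s_0-1$, and their norms are bounded by the graph norm of $f$.

Let $\widehat F(\zeta):=\int e^{-\zeta s}F(s)\,\mathrm ds$ for $\Re\zeta<-\frac12$. Since $P$ is self-adjoint, \eqref{weak} yields $\widehat F(\zeta)\in\dom P$ and
\[
\cD(\zeta)\widehat F(\zeta)=\widehat V_0(\zeta)+\zeta\widehat V_1(\zeta).
\]
The right-hand side is holomorphic for $\Re\zeta<\frac12$, so $\widehat F$ continues meromorphically to this half-plane. Put
\[
\Pi_jf:=-\sum_{|\Re\zeta_0|<1/2}\Res_{\zeta=\zeta_0}e^{\zeta s}\widehat F(\zeta)\in\cS_j.
\]
The map $\Pi:=(\Pi_j)_j$ is continuous in the graph norm. Computing the transform of $\chi^2S$ gives $\Pi f_S=S$.

If $f\in\dom\Bm$, then $F\in L_p$ for all $p<\frac12$. So $\widehat F$ has no poles, and $\Pi f=0$. Hence $\Pi$ vanishes on $\dom\overline{\Bm}$. This proves that the sums are direct and that $S\mapsto f_S$ is injective.

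If $f\in\dom B$, then $F\in L_0$ by \eqref{hardy}. So $\widehat F$ is holomorphic for $\Re\zeta<0$, and its $L^2$ norms on the lines $\Re\zeta=p$ stay bounded as $p\uparrow0$. This excludes poles on the imaginary axis. Therefore
\begin{equation}\label{PiB}
\Pi(\dom\overline B)\subset\cS^+.
\end{equation}

\emph{Step 3: $\chi f\in\mathcal E$.} For $0<\delta\le1$ let $\rho_\delta(s):=(4\pi\delta)^{-1/2}e^{-s^2/(4\delta)}$, and let $F_\delta:=\rho_\delta*F$ be the convolution in $s$. Then
\[
F_\delta(s)=\frac1{2\pi i}\int_{\Re\zeta=-3/4}e^{\zeta s+\delta\zeta^2}\widehat F(\zeta)\,\mathrm d\zeta.
\]
The Gaussian factor dominates the growth in \eqref{resolvent}. So we may move the contour to $\Re\zeta=p$, with $p<\frac12$ close to $\frac12$. This gives $F_\delta=S_\delta+R_\delta$, where $S_\delta\in\cS_j$ and $R_\delta$ is the integral over the new line.

By Plancherel's theorem, $R_\delta$, $\partial_sR_\delta$ and $PR_\delta$ belong to $L_p$. Their norms stay bounded as $p\uparrow\frac12$, since $\Delta$ has no zeros on $\Re\zeta=\frac12$. So these three functions belong to $L_{1/2}$.

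Let $\tilde\chi(s)$ be smooth, equal to $1$ for $s\le s_0-1$ and to $0$ near $[s_0,\infty)$. Then $\cW(\tilde\chi R_\delta)\in\dom\Bm$, and consequently $f_\delta:=\cW(\tilde\chi F_\delta)\in\mathcal E$.

By \eqref{weak}, for $s<s_0$ we have
\[
(\cD+b\,\partial_s)F_\delta=\rho_\delta*V+\int k_\delta(s,s')F(s')\,\mathrm ds',
\]
where
\[
k_\delta(s,s'):=\big(b(s)-b(s')\big)\rho_\delta'(s-s')+(\partial_sb)(s')\rho_\delta(s-s').
\]
By \eqref{curved},
\[
|k_\delta(s,s')|\le c\,e^se^{|s-s'|}\big(|s-s'|\,|\rho_\delta'(s-s')|+\rho_\delta(s-s')\big).
\]
Young's inequality shows that these kernels are bounded from $L_{-1/2}$ to $L_{1/2}$, uniformly in $\delta$. So the functions $f_\delta$ are bounded in the graph norm. They converge to $\chi f$ in $L^2$ as $\delta\to0$, and therefore $\chi f\in\mathcal E$.

\emph{Step 4: the edges.} Near an interior point of an edge, straighten the curve by $\Psi(y)=(y_1,y_2+h(y_1))$ with $h\in C^{1,1}$. Define $W$ as before, with $e_2$ in place of $e_\theta$. Then $W^*D_0W=D_0+b\,\partial_1+b_0$, with $b$ Lipschitz and $b_0$ bounded.

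If $Wu\in\dom\Bm^*$ has small support, mollify $u$ in $y_1$ with a compactly supported kernel. The result $u_\delta$ has $\partial_1u_\delta\in L^2$. By the weak equation, $u_\delta$ then belongs to $L^2(\rr,\dom P')$, where $P'$ is the self-adjoint operator $-i\sigma_2\partial_2$ on the line with the transmission condition at $0$. Hence $Wu_\delta\in\dom\Bm$. The commutator estimate of Step~3, now without weights, bounds the graph norms of $Wu_\delta$. So $Wu\in\mathcal E$.

Elements of $\dom\Bm^*$ supported away from $\Sigma$ belong to $H^1$. A partition of unity now gives $\dom\Bm^*=\mathcal E$.

\emph{Step 5: the closure of $B$.} For $S\in\cS^+$ we have $|f_S|+r|\nabla f_S|\le cr^{\beta-1/2}$ with some $\beta>0$. Hence $f_S\in W^{1,4/3}(\Omega_\pm)\subset H^{1/2}(\Omega_\pm)$, and so $f_S\in\dom B$. Together with \eqref{PiB} and the inclusions $\Bm\subset B\subset\Bm^*$, this gives the second formula.
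\end{proof}

\begin{theorem}\label{thm-def}
Let $\Sigma$ be a curvilinear polygon with $C^{1,1}$ edges and $n$ corners with openings $\omega_1,\dots,\omega_n$, and let $d>0$.
\begin{itemize}
\item[(a)] If $d\ne4$, then $n_\pm(\Bm)=2n$ and $n_\pm(B)=2\,\#\{j:d\in J(\omega_j)\}$.
\item[(b)] If $d=4$, then $\overline B=\overline{\Bm}$ and $n_\pm(B)=n$.
\item[(c)] Let $\mu=0$ and $\eps=\sqrt d$. The self-adjoint extensions of $\Bm$ are exactly the restrictions of $\Bm^*$ to the domains
\[
\dom\overline{\Bm}\dotplus\{f_S:S\in\mathcal L\},
\]
where $\mathcal L\subset\cS$ is a subspace of dimension $\frac12\dim\cS$ on which $q$ vanishes. Such an extension contains $B$ if and only if $\cS^+\subset\mathcal L$.
\end{itemize}
For other $(\eps,\mu)$ with $d>0$, the domains in {\rm(c)} are transformed by the constant matrices $L$ and $\sigma_3$ from the proof of Lemma~\ref{lem-red}.
\end{theorem}

\begin{proof}
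Let $S,S'\in\cS_j$. Integrate by parts in the formally symmetric expression \eqref{curved} over the region $s>s_1$. The edges give no contribution. The boundary term at $s=s_1$ is $iq_j(S,S')+O(e^{2\beta s_1})$, with $\beta$ from Step~1 of the preceding proof. Letting $s_1\to-\infty$ and summing over the corners, we get
\[
\langle\Bm^*f_S,f_{S'}\rangle-\langle f_S,\Bm^*f_{S'}\rangle=iq(S,S'),\qquad S,S'\in\cS.
\]
By Lemma~\ref{lem-dom}, the pair $(\cS,iq)$ is thus the quotient $\dom\Bm^*/\dom\overline{\Bm}$ with its boundary form. The deficiency indices are equal by Lemma~\ref{lem-red}. Von Neumann's theory now gives (c), together with
\[
n_\pm(\Bm)=\tfrac12\dim\cS,\qquad n_\pm(B)=\tfrac12\dim\cS-\dim\cS^+.
\]
Substituting \eqref{dims} gives (a) and (b).
\end{proof}

\begin{remark}
For $d=4$ one has $N(0)=0$. Then $\cS_j$ consists of the functions $S_v=T(\theta,0)v$ with $v\in\cc^2$, which correspond to singularities of the exact order $r^{-1/2}$, and
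\[
q_j(S_v,S_{v'})=2(\vartheta_j-\pi)\langle\sigma_1v,v'\rangle.
\]
So a single corner, however flat, destroys the essential self-adjointness that holds for smooth curves at the critical coupling.

More generally, let $n\ge1$ and $d\in J(\omega)$. Then $\dim\cS^+<\frac12\dim\cS$. By Step~2 in the proof of Lemma~\ref{lem-dom}, no self-adjoint extension of $\Bm$ has its domain in $H^{1/2}(\rr^2\setminus\Sigma)$.
\end{remark}

\end{document}
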